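\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\res}{\mathord{\upharpoonright}}

\begin{document}

\title{$ZFC$ Is the Least Tight Forcing Invariant Set Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
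We prove that a theory which extends a fixed finite fragment of $ZFC$, and is preserved by highly closed class forcing, is tight if and only if it is solid if and only if it proves all of $ZFC$. No bound on quantifier complexity and no induction scheme is assumed. The proof shows that every countable model of the fragment in which some axiom of $ZFC$ fails has two generic extensions that are bi-interpretable but not elementarily equivalent. It follows that no bounded fragment of $ZFC$ becomes tight when we add full Separation and Replacement for sets of size at most $\beth_\omega$. It also follows that every forcing invariant theory short of $ZFC$ has bi-interpretable models that disagree about the Continuum Hypothesis, each with a definable countable enumeration of its universe. Finally, forcing over $HOD$ gives a corresponding characterization of $ZF$.
\end{abstract}

\maketitle
\tableofcontents

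First order theories cannot pin down their infinite models, but some come closer than one might expect. A theory is \emph{tight} if no two distinct extensions of it are bi-interpretable. \citet{Visser} showed that $PA$ is tight. \citet{Enayat} showed that $ZF$ is too, by proving that it has the stronger property of \emph{solidity}, and he asked whether any proper subtheory of $ZF$ is solid. A negative answer would single out the usual axioms by a property that has nothing obvious to do with sets.

A good deal of evidence pointed that way. Zermelo set theory and $ZFC$ without Powerset are not tight \citep{FH}. Neither are the $\Pi_n$-consequences of $ZF$ \citep{EL,ELcorr}, nor the usual fragments of class theory and second-order arithmetic \citep{FW}. \citet{GM} showed that Full Set Induction does not help, and that many quantifier bounded theories with large cardinals or forcing axioms also fail to be tight. Taken literally, however, the proposed characterization is false. \citet{GKL} constructed solid proper subtheories of $PA$ and of $ZF$. Moreover, Glazer has sketched a proof that $ZCR$, which is Zermelo set theory with Choice and ranks, is solid.\footnote{This is reported in \citep{ELcorr}. None of our proofs depends on it.}

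Our goal is to show that the characterization is nonetheless correct for theories that survive forcing. There is a finite fragment $B$ of $ZFC$ for which the following holds (Theorem \ref{thm:main}).
\begin{quote}
If $T$ extends $B$ and is preserved by class forcing, then $T$ is tight iff $T$ is solid iff $T$ proves every axiom of $ZFC$.
\end{quote}
Only a little preservation is required. It is enough that, in each countable model, $T$ survives the simply definable class products that start sufficiently high. This condition holds for $ZFC$ and for many of its fragments. In the proof, the two models which refute tightness can be made to agree with the ground model up to any given rank.

The closest earlier work is \citep{GM}, and the main difference is that we place no bound on the complexity of the axioms of $T$. There, as in \citep{FW}, the bi-interpretable models are built from \emph{definable} generic filters. A definable filter meets only the dense classes up to some fixed complexity, so it can be relied upon to preserve only a bounded set of axioms. Our two models are instead generic for every definable dense class. We do use a definable generic, but only to define an isomorphism between dense parts of two posets. That isomorphism then carries a fully generic filter on one poset to a fully generic filter on the other.

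The definable generic comes from the failure of $ZFC$ itself. Any such failure yields an unbounded class of ordinals whose initial segments are all small sets. If we read a class generic only at those ordinals, it spells out a generic filter for a set forcing.\footnote{A related link between the two schemes appears in \citet[Section 3]{HKS}. They show that, over transitive models of class theory and for forcings satisfying the forcing theorem, a generic extension in which Collection fails also violates Separation.} The remaining work is to make everything definable without parameters. For this we adapt the coding methods of \citet{McAloon}, \citet{Reitz} and \citet{FHR}.

The paper is organized as follows. Section \ref{sec:background} fixes our definitions. In Section \ref{sec:separation} we warm up by showing that a solid inductive theory preserved by set forcing proves full Separation. Section \ref{sec:main} proves the main theorem from a lemma, which we call the Twin Extension Lemma. Section \ref{sec:coding} builds the forcing needed for that lemma, and Section \ref{sec:twin} proves it. Section \ref{sec:applications} gives examples of invariant theories, draws some consequences, and treats set theory without Choice.

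\section{Background definitions}\label{sec:background}

We begin with the two target properties.

\begin{defn}\citep{Enayat} A theory $T$ is \emph{tight} if bi-interpretable extensions of $T$ in the same language always have the same consequences. It is \emph{solid} if the following holds for all models $\M$, $\N$, $\M'$ of $T$, with parameters allowed throughout. If $\M$ interprets $\N$, and $\N$ interprets $\M'$, and $\M$ defines an isomorphism from itself to $\M'$, then $\M$ defines an isomorphism from itself to $\N$.
\end{defn}

\begin{fact}\label{fact:enayat}\citep{Enayat,Enayatcorr} $ZF$ is solid.
\end{fact}

Solidity implies tightness, and both properties pass to extensions in the same language. From now on, \emph{definable} and \emph{bi-interpretable} mean without parameters unless we say otherwise. A \emph{class} of a structure is a relation definable over it with parameters. Bi-interpretable models have bi-interpretable complete theories. So to refute the tightness of $T$, it suffices to find two bi-interpretable models of $T$ that are not elementarily equivalent.

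Our posets are preorders with a greatest element. We write $Coll(\theta,\chi)$ for the sequences from $\chi$ of length less than $\theta$, ordered by end extension, and $Add(\nu,\chi)$ for the usual poset adding $\chi$ Cohen subsets of $\nu$. The \emph{lottery sum} of a set of posets is their disjoint union with a new greatest element. Conditions in a product may have any set as their support, and trivial coordinates are omitted. The class forcings we use are a special case of the progressively closed products of \citet{Reitz} and \citet{FHR}.

\begin{defn}
A \emph{progressive product} is a product $\PP=\prod_{\gamma\in Ord}\QQ_\gamma$ of set-sized posets such that:
\begin{enumerate}
\item the function $\gamma\mapsto\QQ_\gamma$ is $\Sigma_2$-definable from a set parameter;
\item $\QQ_\gamma$ is ${\leq}|\gamma|$-closed for every infinite $\gamma$; and
\item there are arbitrarily large infinite cardinals $\delta$ such that $\PP_{<\delta}=\prod_{\gamma<\delta}\QQ_\gamma$ has size at most $\delta$. We call these \emph{factor points}.
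\end{enumerate}
\end{defn}

Every set forcing is a progressive product, and progressive products preserve $ZFC$. Using a universal $\Sigma_2$ formula, we may index them by sets. Thus a single sentence can quantify over all of them.

Throughout, $B$ is a fixed finite set of theorems of $ZFC$, large enough for the arguments below. It contains the axioms other than Separation and Replacement. It contains closure under the G\"odel operations, which gives $\Delta_0$-Separation. It contains each statement marked $(ZFC)$ below, every one of which is a single sentence. And it contains the finitely many other facts about ranks, cardinals and forcing that we apply inside models. We make no effort to keep $B$ small. What matters is that it is finite, so an argument that runs through all formulae will always be an induction in the metatheory. One member of $B$ deserves to be stated now.

\begin{fact}\label{fact:laver}$(ZFC$; \citealt{Laver}, and independently Woodin.$)$ There is a single formula such that every set forcing forces that this formula defines the ground model from some parameter in the ground model.
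\end{fact}

Let $\M$ be a countable model of $B$, not necessarily well-founded, and let $\PP$ be a progressive product of $\M$. A filter $G$ on $\PP$ is \emph{generic} if it meets every dense class of $\M$. We demand this even when $\PP$ is a set. The \emph{progressive extension} $\M[G]$ is the quotient of the $\PP$-names of $\M$ in which $\sigma=\tau$, or $\sigma\in\tau$, holds when some member of $G$ forces it. Here atomic forcing is computed in any sufficiently long $\PP_{<\gamma}$. We identify $x\in\M$ with the class of $\check x$.

The usual clauses for $\neg$, $\wedge$ and $\forall$ define a forcing relation for each formula, even with predicates for the ground model and the generic filter. The truth lemma holds for all these formulae. Indeed, its atomic case uses finitely many facts that we include in $B$, and the inductive steps use only genericity. In particular, when $B$ says that something is forced, it is true in every extension by that forcing.

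\begin{defn}
Let $T$ extend $B$. We say that $T$ is \emph{forcing invariant} if it holds in every progressive extension of each of its countable models. We say that $T$ is \emph{eventually forcing invariant} if each countable $\M\models T$ has a cardinal $\kappa$ such that $T$ holds in every extension of $\M$ by a ${<}\kappa$-directed closed progressive product.
\end{defn}

The second condition is much weaker than the first. For instance, it is unaffected if we add to $T$ the Continuum Hypothesis, or the existence of a measurable cardinal, since these cannot be changed by forcing far enough up. Neither condition forces $T$ to contain $ZFC$. We shall see in Proposition \ref{prop:examples} that the $\Pi_n$-consequences of $ZFC$ are forcing invariant for all large $n$, with or without Full Set Induction.\footnote{Full Set Induction is the scheme saying that every nonempty class has an $\in$-minimal member.}

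\section{Solidity and Separation}\label{sec:separation}

Before tackling tightness, it is worth seeing the basic idea in a setting where parameters are allowed. If Separation fails, a poset can have an automorphism that is a class but not a set. Such an automorphism sends generic filters to generic filters, and yet it can change the extension.

\begin{thm}\label{thm:separation}
Suppose that $T$ contains $B$ and Full Set Induction, and that $T$ holds in every set-generic extension of each of its countable models. If $T$ is solid, then $T$ proves full Separation.
\end{thm}

\begin{proof}
Let $\M$ be a countable model of $T$ in which Separation fails. By Choice, there are a class $X$ of ordinals and an ordinal $\nu$ such that $X\cap\nu$ is not a set. By Full Set Induction we may take $\nu$ least, and then $\nu$ is a limit ordinal. Let $\PP$ be ${}^{<\nu}2$, ordered by end extension. For $p\in\PP$, let $p^X$ be the result of flipping the values of $p$ at the members of $X$. This is a set, by the minimality of $\nu$. So $p\mapsto p^X$ is an automorphism of $\PP$ and a class of $\M$.

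Let $G$ be generic and let $G'$ be its image, which is also generic. Let $c$ and $c'$ be the subsets of $\nu$ they add. By Fact \ref{fact:laver}, $\M$ and $X$ are classes of both extensions. Hence $\M[G]$ interprets $\M[G']$ with parameters, as a quotient of names, and $\M[G']$ interprets a copy of $\M[G]$ in the same way. In $\M[G]$, valuation of names gives an isomorphism between this copy and the universe.

If $T$ is solid, some isomorphism $j:\M[G]\cong\M[G']$ is a class of $\M[G]$. The two models have the same ordinals, and Full Set Induction in $\M[G]$ shows that $j$ fixes all of them. So $j(c)$ has the same members as $c$, and $X\cap\nu=c\mathbin{\triangle}c'$ is a set of $\M[G']$. Let $\tau$ be a name for it. The conditions which decide some statement $\check\alpha\in\tau$, for $\alpha<\nu$, in disagreement with $X$ form a class of $\M$ that $G'$ misses. So some $p\in G'$ has no extension in that class. But then $X\cap\nu=\{\alpha<\nu:p\Vdash\check\alpha\in\tau\}$ is a set of $\M$, which is a contradiction.
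\end{proof}

Glazer's result on $ZCR$ indicates that set forcing can take us no further than Separation. The argument also says nothing about tightness, since $\PP$ is weakly homogeneous and the two extensions have the same theory. Class forcing will deal with both limitations.

\section{Tight invariant theories prove $ZFC$}\label{sec:main}

Our target is the following.

\begin{thm}\label{thm:main}
Suppose that $T$ extends $B$ and is eventually forcing invariant. Then the following are equivalent:
\begin{enumerate}
\item $T$ proves every axiom of $ZFC$;
\item $T$ is solid;
\item $T$ is tight.
\end{enumerate}
\end{thm}

We know nothing about which axioms of $ZFC$ might be missing from $T$. So our first step is to put every failure of $ZFC$ into a common form.\footnote{This is the counterpart of a familiar fact about fragments of arithmetic, where a failure of induction yields an unbounded set enumerated along a proper cut.}

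\begin{defn}
Let $\theta$ be an infinite regular cardinal of $\M\models B$. A \emph{$\theta$-ladder} is an unbounded class $R$ of ordinals of $\M$ such that, for every ordinal $\beta$, $R\cap\beta$ is a set of $\M$ of size less than $\theta$ in $\M$.
\end{defn}

\begin{lem}\label{lem:ladder}
A model $\M$ of $B$ satisfies $ZFC$ iff it has no $\theta$-ladder for any $\theta$.
\end{lem}

\begin{proof}
In $ZFC$ an unbounded class of ordinals has initial segments of every size. For the converse, suppose that $\M$ has no ladders. Call a class \emph{amenable} if its intersection with each set is a set. We claim that if $X(\bar x,y)$ is an amenable class and $a$ is a set of tuples, then there is an ordinal $\gamma$ such that
\begin{equation}\label{eq:bound}
\forall\bar x\in a\ \bigl(\exists y\,X(\bar x,y)\to\exists y\in V_\gamma\,X(\bar x,y)\bigr).
\end{equation}
To see this, let
\[
W_\beta=\{\bar x\in a:\exists y\in V_\beta\ X(\bar x,y)\}\qquad\text{and}\qquad R=\{\beta:W_{\beta+1}\neq W_\beta\}.
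\]
For each $\gamma$, the sequence $\langle W_\beta:\beta\leq\gamma\rangle$ is computed from the set $X\cap(a\times V_\gamma)$. So it is a set, and so is $R\cap\gamma$. The differences $W_{\beta+1}\setminus W_\beta$ for $\beta\in R\cap\gamma$ are disjoint nonempty subsets of $a$, whence $|R\cap\gamma|\leq|a|$. Since $R$ is not a ladder, $R\subseteq\gamma$ for some $\gamma$. If $\bar x\in a$ has a witness, then by amenability it has one of least rank, and that rank belongs to $R$. This proves \eqref{eq:bound}.

It now follows, by induction on formulae in the metatheory, that every class is amenable. Atomic formulae and connectives are handled by $\Delta_0$-Separation, and \eqref{eq:bound} handles the existential quantifier. Thus $\M$ satisfies Separation. Since \eqref{eq:bound} now applies to all classes, $\M$ satisfies Collection as well.
\end{proof}

The second step is that a ladder is all we need to build bi-interpretable extensions.

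\begin{lem}[Twin Extension Lemma]\label{lem:twin}
Let $\M$ be a countable model of $B$ with a $\theta$-ladder. Let $\QQ_0$ and $\QQ_1$ be ${<}\theta$-closed posets of $\M$, and let $\kappa$ be a cardinal of $\M$. Then $\M$ has progressive extensions $\N_0$ and $\N_1$ such that:
\begin{enumerate}
\item $\N_0$ and $\N_1$ are bi-interpretable and are not elementarily equivalent;
\item the forcing for $\N_i$ consists of $\QQ_i$ followed by a forcing that adds no sets of rank below $\kappa$, and it is ${<}\kappa$-directed closed if $\QQ_i$ is trivial; and
\item each $\N_i$ has a definable surjection from $\theta$ onto its universe.
\end{enumerate}
\end{lem}

Its proof occupies the next two sections. Granting it for now, the main theorem is quick.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implications from (1) to (2) and from (2) to (3) were recalled in Section \ref{sec:background}. Suppose that (1) fails, and let $\M$ be a countable model of $T$ that does not satisfy $ZFC$. Let $\kappa$ witness eventual forcing invariance for $\M$. By Lemma \ref{lem:ladder}, $\M$ has a $\theta$-ladder for some $\theta$. Apply Lemma \ref{lem:twin} with $\QQ_0$ and $\QQ_1$ trivial. Both extensions are ${<}\kappa$-directed closed, so both satisfy $T$. They are bi-interpretable and have different theories. Hence $T$ is not tight.
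\end{proof}

The same argument characterizes the models of $ZFC$, with no mention of a theory.

\begin{cor}\label{cor:models}
For a countable model $\M$ of $B$, the following are equivalent:
\begin{enumerate}
\item $\M\models ZFC$;
\item any two bi-interpretable progressive extensions of $\M$ are isomorphic;
\item every progressive extension of $\M$ satisfies full Separation.
\end{enumerate}
\end{cor}

\begin{proof}
If (1) holds, then all progressive extensions satisfy $ZFC$. This gives (3), and Fact \ref{fact:enayat} gives (2). If (1) fails, then Lemmas \ref{lem:ladder} and \ref{lem:twin} refute (2). They also refute (3): if $f$ is a definable surjection from $\theta$ onto the universe, then $\{\alpha<\theta:\alpha\notin f(\alpha)\}$ is not a set.
\end{proof}

The last clause explains why $ZCR+B$ is no counterexample to Theorem \ref{thm:main}. Without Replacement, forcing arbitrarily high up can destroy Separation.

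\section{Forcing that records its own generic}\label{sec:coding}

In this section we work in $ZFC$. We want a progressive product whose extension can define, without parameters, both the ground model and the whole generic filter. The method is the self-encoding forcing of \citet{McAloon} and \citet{FHR}, in which each stage of an iteration writes the previous generic into the continuum function. We give the details because we cannot assume $GCH$, and because the coding must be recognizable even though it starts at an arbitrary place.

We use the following standard facts.
\begin{itemize}
\item Forcing creates no new strong limit cardinals.
\item If $\mu$ is an uncountable strong limit cardinal, then forcing of size less than $\mu$ preserves this. It also does not change whether $GCH$ holds at all sufficiently large cardinals below $\mu$.
\item (Easton's lemma.) If $|\QQ|\leq\delta$ and $\RR$ is ${\leq}\delta$-closed, then every $\delta$-sequence of ordinals added by $\QQ\times\RR$ is already added by $\QQ$. See \citet[Lemma 15.19]{Jech}.
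\end{itemize}

\subsection{Setting bits}

Let $\mu_\xi=\beth_{\omega\cdot\xi}$, so that $\xi\mapsto\mu_\xi$ enumerates the infinite strong limit cardinals. Say that \emph{bit $\xi$} is $1$ if $2^\nu=\nu^+$ for all sufficiently large cardinals $\nu<\mu_{\xi+1}$, and that it is $0$ otherwise.

\begin{lem}\label{lem:bits}$(ZFC.)$ For $\alpha<\beta$ and $s:[\alpha,\beta)\to2$, there is a poset $\mathbb{S}_s$, defined uniformly from $s$, with the following properties. It is ${\leq}2^{\mu_\alpha}$-directed closed and has hereditary size at most $2^{\mu_\beta}$. It preserves all strong limit cardinals, and it forces bit $\xi$ to be $s(\xi)$ for every $\xi\in[\alpha,\beta)$.
\end{lem}

\begin{proof}
In this proof $\beth_\gamma$ and $\beth_\gamma^+$ are always computed in the ground model. Consider the ordinals $\gamma=\omega\cdot\xi+k$ with $\alpha\leq\xi<\beta$ and $3\leq k<\omega$. Call such a $\gamma$ \emph{active} if $s(\xi)=1$ or $3$ divides $k$. For active $\gamma$, let
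\[
\RR_\gamma=\begin{cases}Coll(\beth_\gamma^+,\beth_{\gamma+1})&\text{if }s(\xi)=1,\\ Add(\beth_\gamma^+,\beth_{\gamma+3})&\text{if }s(\xi)=0.\end{cases}
\]
Let $\mathbb{S}_s$ be the product of these posets. Each $\RR_\gamma$ is ${\leq}\beth_\gamma$-directed closed, and its size is $\beth_{\gamma+1}$ in the first case and $\beth_{\gamma+3}$ in the second. This gives the closure and size of $\mathbb{S}_s$.

If $\gamma=\omega\cdot\xi+k$ is active, then the product of the earlier factors has size at most $\beth_\gamma$. Indeed, the factors before $\omega\cdot\xi$ contribute at most $2^{\mu_\xi}$, and each of the finitely many others has size at most $\beth_\gamma$. By Easton's lemma, every $\beth_\gamma$-sequence of ordinals in the extension is added by those earlier factors. Therefore, in the extension,
\begin{equation}\label{eq:active}
\beth_\gamma^+\text{ is a cardinal}\qquad\text{and}\qquad|\mathcal P(\beth_\gamma)|\leq|\beth_{\gamma+1}|.
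\end{equation}
So $\mu_{\xi+1}$ remains a strong limit cardinal for each $\xi\in[\alpha,\beta)$, and hence so do the limits of these cardinals. Strong limit cardinals up to $\mu_\alpha$ are preserved by closure, and those above $\mu_\beta$ by size.

Suppose that $s(\xi)=1$. For each active $\gamma=\omega\cdot\xi+k$ we have $|\beth_{\gamma+1}|=\beth_\gamma^+$ in the extension. So the sufficiently large cardinals below $\mu_{\xi+1}$ are exactly these $\beth_\gamma^+$. By \eqref{eq:active} at $\gamma+1$, the power set of $\beth_\gamma^+$ has size at most $|\beth_{\gamma+2}|=\beth_{\gamma+1}^+$, which is the next cardinal. Thus bit $\xi$ is $1$.

Suppose that $s(\xi)=0$, and let $\gamma=\omega\cdot\xi+k$ be active. The product of the factors up to and including $\RR_\gamma$ has the $\beth_{\gamma+1}^+$-chain condition, and the later factors add no further $\beth_{\gamma+3}$-sequences of ordinals. So $\beth_\gamma^+<\beth_{\gamma+1}^+<\beth_{\gamma+3}$ are all still cardinals. Since $\RR_\gamma$ adds $\beth_{\gamma+3}$ subsets of $\beth_\gamma^+$, $GCH$ fails at $\beth_\gamma^+$. Thus bit $\xi$ is $0$.
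\end{proof}

\subsection{Registers}

Let $\Lambda$ be the class of $\lambda$ such that $\mu_\lambda=\lambda$, or equivalently $\beth_\lambda=\lambda$. For any ordinal $\beta$, let $\beta^*$ be the least member of $\Lambda$ above $\beta$. For $\lambda\in\Lambda$, put
\[
\lambda[0]=\lambda,\qquad\lambda[n+1]=\mu_{\lambda[n]+1}.
\]
This is an increasing sequence of cardinals with supremum $\lambda^*$.

The interval $[\lambda[n],\lambda[n+1])$ has order type $\lambda[n+1]$. The bits on it therefore spell out a subset of $\lambda[n+1]$, which we read as a binary relation using G\"odel pairing. If this relation is isomorphic to membership on the transitive closure of $\{x\}$, we say that \emph{register $n$ of $\lambda$ holds $x$}.

For a nonempty $x$ of hereditary size at most $\lambda[n+1]$, let $\mathbb{W}(\lambda,n,x)$ be the lottery sum of the posets $\mathbb{S}_s$, taken over all assignments $s$ of bits to this interval that would make the register hold $x$.\footnote{Taking the lottery over all codes avoids having to choose one. We borrow this device from \citet{GM}.} It is ${\leq}2^{\mu_{\lambda[n]}}$-directed closed and has hereditary size at most $2^{\mu_{\lambda[n+1]}}$. It preserves strong limit cardinals and forces register $n$ of $\lambda$ to hold $x$.

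Let $\mathbb{A}_\lambda$ be the poset consisting of a greatest element and, below it, one atom for each $x\in V_\lambda$. A generic filter for it adds nothing, and merely \emph{selects} one such $x$.

\begin{defn}
Let $\lambda\in\Lambda$. Let $\QQ$ be either $\mathbb{A}_\lambda$ or a poset in $V_\lambda$, and let $m$, the \emph{label}, be a set of hereditary size at most $\lambda$. Let $\EE(\lambda,\QQ,m)$ be the inverse limit of the iteration
\[
\EE_0=\QQ,\qquad\EE_{n+1}=\EE_n*\dot{\mathbb{W}}(\lambda,n,\langle m,\dot G_n\rangle),
\]
where $\dot G_n$ names the generic filter on $\EE_n$. For the second coordinate at stage $n$, we use all names of hereditary size at most $2^{\mu_{\lambda[n+1]}}$ that are forced to be conditions.
\end{defn}

To see that this makes sense, check inductively that $\EE_n$ has hereditary size less than $\lambda[n+1]$ and leaves $\mu_\xi$ unchanged for all $\xi\geq\lambda$. Both are clear for $n=0$. Given them for $n$, the pair $\langle m,G_n\rangle$ fits in register $n$, and every name for a condition is equivalent to one of the permitted size. Lemma \ref{lem:bits} then gives both claims for $n+1$, since $\lambda[n+2]$ is a strong limit cardinal above $\mu_{\lambda[n+1]}$.

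\begin{lem}\label{lem:factor}$(ZFC.)$ The poset $\EE(\lambda,\QQ,m)$ is atomless and has size at most $2^{\lambda^*}$. It leaves $\mu_\xi$ unchanged for $\xi\geq\lambda$, and it forces register $n$ of $\lambda$ to hold $\langle m,G_n\rangle$ for every $n$. The part of it after $\QQ$ is forced to be ${\leq}2^\lambda$-directed closed. If $\kappa\leq(2^\lambda)^+$ and $\QQ$ is ${<}\kappa$-closed, or ${<}\kappa$-directed closed, then so is $\EE(\lambda,\QQ,m)$.
\end{lem}

\begin{proof}
The posets $\mathbb{S}_s$ are atomless, and the inverse limit has size at most $(\lambda^*)^\omega$. Closure and directed closure are preserved by iterations with full support. In particular, the part of the iteration after $\EE_{n+1}$ adds no subsets of $\mu_{\lambda[n+1]}$. So it changes neither register $n$ nor the strong limit cardinals up to $\mu_{\lambda[n+1]}$. It follows that $\lambda^*$ remains a strong limit cardinal, and the larger ones are preserved by size.
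\end{proof}

\subsection{The product}

For $\rho\in\Lambda$, a poset $\QQ\in V_\rho$ and $i\in2$, let
\[
\TT_\rho=\prod_{\lambda\in\Lambda,\ \lambda>\rho}\EE(\lambda,\mathbb{A}_\lambda,\langle2,\emptyset\rangle)\qquad\text{and}\qquad\CC(\rho,\QQ,i)=\EE(\rho,\QQ,\langle i,\QQ\rangle)\times\TT_\rho.
\]
Given a generic filter, we write $x_\lambda$ for the set selected by the factor at $\lambda>\rho$.

For each $\lambda>\rho$ in $\Lambda$, the factor at $\lambda$ is ${\leq}2^\lambda$-directed closed. There are at most $\lambda$ earlier factors, each of size at most $2^\lambda$, so their product has size at most $2^\lambda$. Moreover, the quantifiers in the definition of the factor at $\lambda$ can be bounded by $V_{\lambda^*+\omega}$, so the sequence of factors is $\Sigma_2$-definable. Placing the first factor at coordinate $0$ and the factor at $\lambda$ at coordinate $2^\lambda$, we see that $\TT_\rho$ and $\CC(\rho,\QQ,i)$ are progressive products.

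By Lemma \ref{lem:factor} and Easton's lemma, $\CC(\rho,\QQ,i)$ adds no sets of rank below $\rho$ beyond those added by $\QQ$. If $\QQ$ is trivial, it is ${\leq}2^\rho$-directed closed.

\begin{lem}\label{lem:recover}$(ZFC.)$ There are fixed parameter-free formulae which, in every extension by $\CC(\rho,\QQ,i)$, define $\rho$, $\QQ$, $i$, the function $\lambda\mapsto x_\lambda$, the ground model and the generic filter.
\end{lem}

\begin{proof}
Let $K$ be generic, and fix $\lambda\geq\rho$ in $\Lambda$. We may obtain $V[K]$ by forcing first with the factor at $\lambda$, then with the earlier factors, and then with the later ones. The second step has size at most $2^\lambda$, and the third adds no subsets of $\lambda^*$. So these two steps preserve the strong limit cardinals between $\lambda$ and $\lambda^*$, and do not change whether $GCH$ eventually holds below any of them.

Since this holds for all $\lambda$, every strong limit cardinal above $\rho$ is preserved. Those below $\rho$ still have order type $\rho$. Hence $V[K]$ computes $\mu_\xi$ correctly for $\xi\geq\rho$, and every register of every $\lambda\geq\rho$ holds the set that its factor wrote there.

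Now $\rho$ is the greatest member of $\Lambda$ whose register $0$ does not carry a label beginning with $2$. Its label gives $i$ and $\QQ$. For $\lambda>\rho$, register $0$ of $\lambda$ gives $x_\lambda$. It is dense to select any given ground model set at some $\lambda$, so the ground model is $\{x_\lambda:\lambda\in\Lambda,\ \lambda>\rho\}$. From these we can define the forcing itself.

Finally, the registers of $\lambda$ give the filters $G_n$ for the factor at $\lambda$. A condition $p$ of that factor belongs to its generic iff $p\res\EE_n\in G_n$ for every $n$, and a condition of the product belongs to $K$ iff each coordinate belongs to the generic of its factor. Both equivalences follow from genericity, because with full support two conditions that are forced to be compatible at every coordinate are compatible. So $K$ is definable.
\end{proof}

We now return to weak models and record what this buys us.

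\begin{cor}\label{cor:biint}
Let $\M\models B$ be countable and let $K$ be generic for $\CC(\rho,\QQ,i)$ over $\M$. Suppose that $z\in\M$ is definable in $\M[K]$, and that $\rho$ and $\QQ$ are definable from $z$ in $\M$. Then $\M[K]$ is bi-interpretable with $\langle\M,K,z\rangle$, where $K$ is a predicate and $z$ is a constant.
\end{cor}

\begin{proof}
The structure $\langle\M,K,z\rangle$ interprets $\M[K]$ as a quotient of names. By Lemma \ref{lem:recover} and the truth lemma, $\M[K]$ defines $\langle\M,K,z\rangle$. The isomorphisms for the two round trips are the map $x\mapsto\check x$, which is definable in $\langle\M,K,z\rangle$, and the valuation of names by $K$, which is definable in $\M[K]$.
\end{proof}

\section{The Twin Extension Lemma}\label{sec:twin}

Here is the plan. The forcings $\CC(\rho,\QQ_0,0)$ and $\CC(\rho,\QQ_1,1)$ share the tail $\TT_\rho$ and differ only in their first factors. We choose a generic $G$ for the tail, and use the ladder to extract from $G$ a generic filter that collapses both first factors to size $\theta$. This filter is a class of $\langle\M,G\rangle$, and it is not added as a set. But from the point of view of $\langle\M,G\rangle$, the two first factors have become the same forcing. So a generic for either can be traded for a generic for the other.

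\subsection{A definable generic}

\begin{lem}\label{lem:generic}
Let $\M\models B$ be countable, with a $\theta$-ladder $R$ defined from a parameter $r$. In $\M$, let $\rho\in\Lambda$ and let $\chi\geq\theta$ be a cardinal. Let $G$ be generic for $\TT_\rho$ over $\M$. Then the following are definable over $\langle\M,G\rangle$ from $r$, $\theta$, $\rho$ and $\chi$:
\begin{enumerate}
\item a filter $e$ on $Coll(\theta,\chi)$ that meets every dense set in $\M$; and
\item a surjection from $\theta$ onto $\M$.
\end{enumerate}
\end{lem}

\begin{proof}
The class $\{\beta^*:\beta\in R,\ \beta\geq\rho\}$ is again a $\theta$-ladder. So we may assume that $R$ consists of members of $\Lambda$ above $\rho$.

For $\lambda\in R$, let $c_\lambda$ be $x_\lambda$ if this is a condition of $Coll(\theta,\chi)$, and the empty sequence otherwise. For each ordinal $\beta$, $R\cap\beta$ is a set, so the conditions that decide $x_\lambda$ for all $\lambda\in R\cap\beta$ are dense. Hence $\langle c_\lambda:\lambda\in R\cap\beta\rangle$ is a set of $\M$. Let $e_\beta$ be its concatenation. Since $\theta$ is regular and $|R\cap\beta|<\theta$, we have $e_\beta\in Coll(\theta,\chi)$. These conditions form a chain. Let $e$ be the filter they generate.

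Let $D\in\M$ be dense in $Coll(\theta,\chi)$, and let $p\in\TT_\rho$. Choose $\beta$ so large that $Coll(\theta,\chi)\subseteq V_\beta$ and $p$ is trivial at every $\lambda\geq\beta$. Extend $p$ at the factors below $\beta$ so that it decides $x_\lambda$ for all $\lambda\in R\cap\beta$, and thereby decides $e_\beta$. Choose $c$ with ${e_\beta}^\frown c\in D$. Since the initial segments of $R$ are sets, there is a least $\lambda\in R$ with $\lambda\geq\beta$. Extend the condition once more to select $c$ at $\lambda$. The resulting condition ensures that $e_{\lambda+1}\in D$. Thus the conditions that put some $e_\gamma$ into $D$ form a dense class of $\M$, and $G$ meets it. This proves (1).

Since $R$ is an unbounded class of $\M$, it is also dense to select any given set at some member of $R$. For $\lambda\in R$, send the order type of $R\cap\lambda$ to $x_\lambda$, and send all other members of $\theta$ to $\emptyset$. This proves (2).
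\end{proof}

Note that no recursion along $R$ took place in $\langle\M,G\rangle$. Each $e_\beta$ was computed inside $\M$ from a set. This is why we need no induction scheme, and why it does not matter if the order type of $R$ is only a cut.

\subsection{Identifying two posets}

The next fact is a form of the well-known uniqueness theorem for closed collapsing posets. We include its short proof.

\begin{fact}\label{fact:iso}$(ZFC.)$ Let $\theta$ be an infinite regular cardinal and let $\chi\geq\theta$. If $\PP_0$ and $\PP_1$ are atomless ${<}\theta$-closed posets of size at most $\chi$, then $Coll(\theta,\chi)$ forces that they have isomorphic dense subsets.
\end{fact}

\begin{proof}
Work in the extension, and let $\PP$ be either poset. It is still ${<}\theta$-closed, and we may enumerate it as $\{q_\alpha:\alpha<\theta\}$. By closure and atomlessness, every condition has $\theta$ pairwise incompatible extensions.

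We define maximal antichains $A_\alpha=\{p_s:s\in{}^{\alpha+1}\theta\}$ by recursion on $\alpha<\theta$. For $t\in{}^\alpha\theta$, let $O_t$ be the set of lower bounds of the descending sequence $\langle p_{t\res(\xi+1)}:\xi<\alpha\rangle$. By closure, each $O_t$ is nonempty and their union is dense. Let $\{p_{t^\frown\eta}:\eta<\theta\}$ list, without repetition, a maximal antichain of $O_t$ all of whose members are either below $q_\alpha$ or incompatible with it.

Each $q_\alpha$ is compatible with a member of $A_\alpha$, and so lies above it. Hence the conditions $p_s$ form a dense set. It is isomorphic to the tree of sequences from $\theta$ of successor length below $\theta$, which does not depend on $\PP$.
\end{proof}

\subsection{Main proof}

\begin{proof}[Proof of Lemma \ref{lem:twin}]
Let the $\theta$-ladder be defined from $r$. Working in $\M$, choose $\rho\in\Lambda$ such that $V_\rho$ contains $r$, $\theta$, $\kappa$, $\QQ_0$ and $\QQ_1$. Let
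\[
\PP_i=\EE(\rho,\QQ_i,\langle i,\QQ_i\rangle)\qquad\text{and}\qquad\chi=2^{\rho^*}.
\]
By Lemma \ref{lem:factor}, both posets are atomless, ${<}\theta$-closed and of size at most $\chi$. By Fact \ref{fact:iso}, there is a $Coll(\theta,\chi)$-name $\dot\pi$ for an isomorphism from a dense subset of $\PP_0$ onto a dense subset of $\PP_1$. Put
\[
J=\{\langle c,p,q\rangle\in Coll(\theta,\chi)\times\PP_0\times\PP_1:c\Vdash\langle\check p,\check q\rangle\in\dot\pi\},\qquad z=\langle r,\theta,\rho,\QQ_0,\QQ_1,J\rangle.
\]
Then $z\in V_{\rho^{**}}$. So we may choose a generic $G$ for $\TT_\rho$ over $\M$ that selects $z$ at $\rho^{**}$.

Let $e$ be the filter given by Lemma \ref{lem:generic}, and let
\[
\pi=\{\langle p,q\rangle:\exists c\in e\ \langle c,p,q\rangle\in J\}.
\]
This relation is definable over $\langle\M,G,z\rangle$. Any two pairs in $\pi$ are forced into $\dot\pi$ by a single member of $e$. So $\pi$ is an order isomorphism between its domain and its range. For each $p\in\PP_0$, the conditions that force some particular extension of $p$ to have some particular image under $\dot\pi$ form a dense set in $\M$, which $e$ meets. Hence the domain of $\pi$ is dense in $\PP_0$. In the same way, its range is dense in $\PP_1$.

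Since $\M$ is countable, we may choose a filter $H_0$ on $\PP_0$ that meets every dense class of $\langle\M,G\rangle$. Let $H_1$ be the upward closure of $\pi[H_0]$. Any two members of $H_0$ have a common extension in $H_0\cap\mathrm{dom}(\pi)$. It follows that $H_1$ is a filter, and that $H_0$ is the upward closure of $\pi^{-1}[H_1]$. If $D\subseteq\PP_1$ is a dense class of $\langle\M,G\rangle$, then
\[
\{p\in\mathrm{dom}(\pi):\pi(p)\text{ extends a member of }D\}
\]
is a class of $\langle\M,G\rangle$ that is dense in $\PP_0$. So $H_1$ meets $D$.

We claim that $K_i=H_i\times G$ is generic for $\CC(\rho,\QQ_i,i)=\PP_i\times\TT_\rho$ over $\M$. Let $D$ be a dense class of $\M$ in this product. For each $p\in\PP_i$, the conditions $t$ such that $\langle p',t\rangle\in D$ for some $p'\leq p$ form a dense class in $\TT_\rho$, which $G$ meets. Therefore $\{p':\exists t\in G\ \langle p',t\rangle\in D\}$ is dense in $\PP_i$. It is a class of $\langle\M,G\rangle$, so $H_i$ meets it, and $K_i$ meets $D$.

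Let $\N_i=\M[K_i]$. By Lemma \ref{lem:recover}, $z=x_{\rho^{**}}$ is definable in $\N_i$. So by Corollary \ref{cor:biint}, $\N_i$ is bi-interpretable with $\langle\M,K_i,z\rangle$. Each of the structures $\langle\M,K_0,z\rangle$ and $\langle\M,K_1,z\rangle$ defines $G$, hence $\pi$, and hence the predicate of the other. Thus $\N_0$ and $\N_1$ are bi-interpretable. They are not elementarily equivalent, since one and the same formula defines the number $0$ in $\N_0$ and the number $1$ in $\N_1$. This proves (1).

Clause (2) was observed just before Lemma \ref{lem:recover}, given that $\kappa<\rho$. For (3), the surjection from $\theta$ onto $\M$ in Lemma \ref{lem:generic} is definable in $\N_i$. Compose it with the valuation of names by $K_i$, sending sets that are not names to $\emptyset$.
\end{proof}

\begin{rem*}
Each set of $\N_i$ is the value of $x_\lambda$ for some least $\lambda$. So the interpretations can be chosen one-dimensional and identity preserving. \citet{FV} show that such a bi-interpretation between sequential theories yields a definitional equivalence. The theories of $\N_0$ and $\N_1$ are therefore even definitionally equivalent.
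\end{rem*}

\section{Applications}\label{sec:applications}

\subsection{Invariant fragments of $ZFC$}

We first show that there are plenty of invariant theories short of $ZFC$. For a theory $U$, write $U_{\Pi_n}$ for the set of its $\Pi_n$-consequences. The point is that progressive forcing does not raise quantifier complexity.

\begin{lem}\label{lem:complexity}
For every $\Sigma_k$ formula $\psi(\bar x)$ with $k\geq2$, there is a $\Sigma_k$ formula $\psi^\circ(w,p,\bar\tau)$ with the following property. If $\M\models B$ is countable, $w\in\M$ indexes a progressive product and $G$ is generic for it, then for all names $\bar\tau$,
\[
\M[G]\models\psi(\bar\tau)\quad\Longleftrightarrow\quad\exists p\in G\ \ \M\models\psi^\circ(w,p,\bar\tau).
\]
\end{lem}

\begin{proof}
A $\Sigma_2$ statement is true iff it holds in some $V_\beta$, with $\beta\in\Lambda$, that contains its parameters. If $\delta\geq\beta$ is a factor point, then by Easton's lemma the extension by $\PP_{<\delta}$ already settles whether $\beta$ is such a witness. So for $k=2$, let $\psi^\circ$ say the following. There is a factor point $\delta$ such that $p\in\PP_{<\delta}$, the $\bar\tau$ are $\PP_{<\delta}$-names, and $p$ forces in $\PP_{<\delta}$ that some $\beta\leq\delta$ is a witness. This concerns a set forcing and a bounded rank of its extension, so it can be written in $\Sigma_2$ form. It is enough to treat a universal $\Sigma_2$ formula, so only finitely many facts are needed in $B$.

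For the inductive step, let $\psi$ be $\exists\bar y\,\neg\psi_0(\bar y,\bar x)$ with $\psi_0$ in $\Sigma_k$. Let $\psi^\circ$ say that there are names $\bar\sigma$ such that no condition $q$ compatible with $p$ satisfies $\psi_0^\circ(w,q,\bar\sigma,\bar\tau)$. Being a name, and being a condition compatible with $p$, are $\Sigma_2$. So $\psi^\circ$ is $\Sigma_{k+1}$. It is correct because, for each $\bar\sigma$, $G$ contains a condition that either extends some such $q$ or is incompatible with all of them.
\end{proof}

\begin{prop}\label{prop:examples}
For all sufficiently large $n$, both $ZFC_{\Pi_n}$ and $ZFC_{\Pi_n}$ with Full Set Induction are forcing invariant.
\end{prop}

\begin{proof}
Take $n$ above the complexity of the members of $B$ and of the statement that $w$ indexes a progressive product. Let $\neg\psi$ be a theorem of $ZFC$, where $\psi$ is a $\Sigma_n$ sentence. Consider the sentence saying that $\psi^\circ(w,p)$ fails for every index $w$ and every condition $p$. It is logically equivalent to a $\Pi_n$ sentence. It holds in every countable model of $ZFC$, since every condition belongs to some generic and the extensions satisfy $ZFC$. So it follows from $ZFC_{\Pi_n}$. By Lemma \ref{lem:complexity}, $\neg\psi$ then holds in all progressive extensions of countable models of $ZFC_{\Pi_n}$.

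For Full Set Induction we use the least-name argument of \citet{GM}. Suppose that $p$ forces $\exists x\,\varphi(x)$. By Full Set Induction in the ground, choose $\tau$ of least rank such that some $q\leq p$ forces $\varphi(\tau)$. Members of the value of $\tau$ are values of names of smaller rank. So $q$ forces that $\tau$ is an $\in$-minimal solution. Such conditions are dense below any condition that forces $\exists x\,\varphi(x)$.
\end{proof}

We can now treat theories whose Separation and Replacement axioms have unbounded complexity. For a definable infinite cardinal $\kappa$, let $DC^\infty_\kappa$ be the following scheme, for all formulae $\varphi$ with parameters.
\begin{quote}
If for every sequence $s$ of length less than $\kappa$ there is a $y$ with $\varphi(s,y)$, then there is a function $f$ on $\kappa$ such that $\varphi(f\res\alpha,f(\alpha))$ for all $\alpha<\kappa$.
\end{quote}
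Over $B$, this gives full Separation and Collection for all sets of size at most $\kappa$: enumerate the set, and let $f$ list the truth values or the witnesses. In particular, no model of this scheme has a definable countable enumeration, so it lies outside the reach of the method of \citet{GM}.

\begin{thm}\label{thm:dc}
Let $U$ be a consistent extension of $ZFC$, and let $\kappa$ be an infinite cardinal definable in $U$. Suppose that every ${\leq}\kappa$-directed closed progressive extension of a countable model of $U$ satisfies $U$ and gives $\kappa$ the same value. Then, for every $n$, the theory
\[
T=U_{\Pi_n}+\text{Full Set Induction}+DC^\infty_\kappa
\]
is not tight.
\end{thm}

\begin{proof}
Since tightness passes to extensions, we may take $n$ as large as we like. We first check that $T$ is eventually forcing invariant. Let $\M\models T$ be countable, and let $\PP$ be a ${\leq}\kappa$-directed closed progressive product of $\M$. The proof of Proposition \ref{prop:examples}, restricted to indices of such products, shows that the extensions satisfy $U_{\Pi_n}$ and Full Set Induction. The statement that these products preserve the value of $\kappa$ is a single theorem of $U$, so we may assume that it holds in $\M$.

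Suppose that $p$ forces the hypothesis of an instance of $DC^\infty_\kappa$. Using closure and $DC^\infty_\kappa$ in $\M$, choose a descending sequence $\langle p_\alpha:\alpha<\kappa\rangle$ below $p$, together with names $\tau_\alpha$, such that $p_\alpha$ forces $\varphi(\langle\tau_\xi:\xi<\alpha\rangle,\tau_\alpha)$. A lower bound of the $p_\alpha$ forces the conclusion. The same argument works below any extension of $p$, so the scheme is preserved.

By Theorem \ref{thm:main}, it remains to show that $T$ does not prove $ZFC$. In a model of $U$, let $\beta$ be least such that $V_\beta\prec_{\Sigma_n}V$ and $\mathrm{cf}(\beta)>\kappa$. For large $n$, $V_\beta$ computes $\kappa$ correctly. It is closed under $\kappa$-sequences, so it satisfies $T$. If it satisfied every axiom of $ZFC$, then reflection inside $V_\beta$ would give a smaller such ordinal.
\end{proof}

For example, we may take $U=ZFC$ and $\kappa=\beth_\omega$. We may take $U$ to be $ZFC$ with a measurable cardinal, and $\kappa$ the first strong limit cardinal above the least measurable. We may also take $U$ to be $ZFC+PFA$ or $ZFC+MM$, with $\kappa=\beth_\omega$.\footnote{These axioms are preserved by ${<}\omega_2$-directed closed set forcing; see \citet[Section 6.1]{GM} for a proof and references. A failure of either is witnessed in some $V_\alpha$, so a failure in a progressive extension would already occur at a factor point.}

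\subsection{The Continuum Hypothesis and countable enumerations}

So far our twins have differed only over a label hidden high in the continuum function. If $T$ is fully forcing invariant, we can make them disagree about something of independent interest. The same models show that, for such theories, the Definable Countable Enumeration Lemma of \citet{GM} needs no quantifier bound. The only obstruction is $ZFC$ itself.

\begin{thm}\label{thm:ch}
Suppose that $T$ is forcing invariant and does not prove $ZFC$. Then $T$ has bi-interpretable models $\N_0$ and $\N_1$ such that $\N_0\models CH$ and $\N_1\models\neg CH$. Moreover, each of them has a definable surjection from $\omega$ onto its universe.
\end{thm}

\begin{proof}
We first find a countable model of $T$ with an $\omega$-ladder. By Lemma \ref{lem:ladder}, some countable model of $T$ has a $\theta$-ladder $R$. Let $\M$ be an extension of that model by $Coll(\omega,\theta)$. Then $\M\models T$, and $R$ is a class of $\M$ by Fact \ref{fact:laver}. In $\M$, fix an injection of $\theta$ into $\omega$. For $\beta\in R$, let $n_\beta$ be the image of the order type of $R\cap\beta$. The map $\beta\mapsto n_\beta$ is injective, and its restriction to any ordinal is a set.

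For $n\in\omega^\M$, let $F_n=\{\beta\in R:n_\beta\leq n\}$. If some $F_n$ is unbounded, it is an $\omega$-ladder. Otherwise each $F_n$ is a finite set in the sense of $\M$. In that case, let
\[
R'=\{\beta\in R:n_\beta<n_\gamma\text{ for all }\gamma\in R\text{ above }\beta\}.
\]
Given $\alpha$, choose $n$ such that $F_n$ has a member above $\alpha$. Among those members, the $\beta$ with the least $n_\beta$ belongs to $R'$. So $R'$ is unbounded. For $\beta\in R'$, the class $R'\cap\beta$ is contained in $F_{n_\beta}$, and it is computed from the restriction of $\gamma\mapsto n_\gamma$ to that set. So it is a finite set of $\M$, and $R'$ is an $\omega$-ladder.

Every poset is ${<}\omega$-closed. So we may apply Lemma \ref{lem:twin} to $\M$ with $\theta=\omega$, with $\QQ_0$ a poset forcing $CH$, with $\QQ_1$ a poset forcing $\neg CH$, and with $\kappa$ uncountable. Both extensions satisfy $T$, and the three clauses of the lemma give the rest.
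\end{proof}

\subsection{A characterization of $ZF$}

Our coding used Choice heavily, so it cannot be carried out directly over an arbitrary model of a fragment of $ZF$. It can, however, be carried out over the $HOD$ of that model. The difficulty is that $HOD$ alone might not notice that $ZF$ fails outside it. We remedy this with a variant of the stability predicate of \citet{Friedman}.

Let $S$ be the class of quadruples $\langle\varphi,\alpha,\beta,\gamma\rangle$ such that $\varphi$ is the number of a formula, $\alpha\leq\beta,\gamma$ are ordinals, and the same tuples from $V_\alpha$ satisfy $\varphi$ in $V_\beta$ as in $V_\gamma$. For fixed $\varphi$ and $\alpha$, this is an equivalence relation on the ordinals from $\alpha$ on. $ZF$ proves that there is an ordinal below which every one of its equivalence classes has a member. It also proves that each $S\cap V_\lambda$ belongs to $HOD$.

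Let $B_0$ be a finite set of theorems of $ZF$, chosen in the same way as $B$. It includes these two facts and the relativization of $B$ to $HOD$. For $\M\models B_0$, let
\[
\HH=\langle HOD,\in,S\rangle^{\M}.
\]
Classes and ladders of $\HH$ may be defined using $S$.

\begin{lem}\label{lem:hod}
If $\M\models B_0$ and $\HH$ has no ladders, then $\M\models ZF$.
\end{lem}

\begin{proof}
Since $S$ is amenable to $\HH$, the proof of Lemma \ref{lem:ladder} shows that $\HH$ satisfies $ZFC$ in the language with $S$. We show, by induction in the metatheory, that for each $\in$-formula $\varphi$ there is a closed unbounded class $C_\varphi$ of $\HH$ such that $\varphi$ is absolute between $V_\beta^{\M}$ and $\M$ for all $\beta\in C_\varphi$. Atomic formulae and connectives are immediate, using intersections.

Let $\varphi(\bar x)$ be $\exists y\,\psi(\bar x,y)$. Fix $\alpha$, and consider the equivalence relation that $S$ assigns to $\varphi$ and $\alpha$. By Replacement in $\HH$, there is a least $f(\alpha)\in C_\psi$ such that every equivalence class which meets $C_\psi$ meets it at or below $f(\alpha)$.

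Suppose that $\bar x$ is from $V_\alpha^{\M}$ and $\M\models\varphi(\bar x)$. Then $\varphi(\bar x)$ holds in $V_\beta^{\M}$ for all large $\beta\in C_\psi$. By the choice of $f(\alpha)$, it holds in $V_\beta^{\M}$ for some $\beta\in C_\psi$ with $\beta\leq f(\alpha)$. So it has a genuine witness in $V_{f(\alpha)}^{\M}$. We may therefore let $C_\varphi$ consist of the limit ordinals in $C_\psi$ that are closed under $f$.

Thus $\M$ satisfies the reflection scheme. Together with $\Delta_0$-Separation, this gives Separation and Collection.
\end{proof}

Working in $\HH$, let $\CC^S(\rho,i)$ be the product $\CC(\rho,\QQ,i)$ for trivial $\QQ$, except that the factor at each $\lambda>\rho$ has the label $\langle2,S\cap V_\lambda\rangle$. A \emph{coded extension of $HOD^{\M}$} is an extension by one of these products, using a filter that meets all dense classes of $\HH$. We include in $B_0$ the versions for these products of the facts about forcing from Sections \ref{sec:background}, \ref{sec:coding} and \ref{sec:twin}. They are theorems of $ZF$ with the same proofs, since $ZF$ proves that $\langle HOD,\in,S\rangle$ satisfies $ZFC$ in the language with $S$.

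\begin{thm}\label{thm:zf}
A countable model $\M$ of $B_0$ satisfies $ZF$ iff any two bi-interpretable coded extensions of $HOD^{\M}$ are elementarily equivalent. Consequently, a theory $U\supseteq B_0$ proves $ZF$ iff there is a tight theory that holds in every coded extension of $HOD^{\M}$ for every countable $\M\models U$.
\end{thm}

\begin{proof}
If $\M\models ZF$, then the coded extensions satisfy $ZFC$, and Fact \ref{fact:enayat} applies.

Otherwise $\HH$ has a ladder, by Lemma \ref{lem:hod}. In a coded extension $S$ is definable, since the labels list its initial segments. So Lemma \ref{lem:recover} now recovers $\HH$ together with its predicate, and Corollary \ref{cor:biint} shows that the extension by $K$ is bi-interpretable with $\langle\HH,K,z\rangle$. The proofs of Lemmas \ref{lem:generic} and \ref{lem:twin} used only two things about the definition of the ladder: that it is a class of the ground structure, and that the generics meet all dense classes of that structure. They therefore apply with $\HH$ in place of $\M$ and with $\QQ_0$ and $\QQ_1$ trivial. We obtain two bi-interpretable coded extensions that are not elementarily equivalent.

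For the last sentence, if $U$ proves $ZF$, then $ZFC$ is the required tight theory. If not, apply the preceding paragraph to a countable model of $U$ in which $ZF$ fails.
\end{proof}

\end{document}
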